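\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tw}{\mathcal{W}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ub}{\bar{\mathbf{u}}}
\newcommand{\asim}{\alpha_{\mathrm{sim}}}
\newcommand{\adis}{\alpha_{\mathrm{dis}}}

\title{Beating Average-Linkage with One Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
Average-Linkage and random trees approximate the similarity objective of \citet{MW} within $\frac13$, and the dissimilarity objective of \citet{CKMM} within $\frac23$. \citet{CCN} proved that both ratios can be beaten in polynomial time, reaching $0.336379$ and $0.667078$ by two separate arguments. We give one short proof of both results, with the better constants $0.378$ and $0.677$. The algorithm optimizes a linear function over nonnegative correlation matrices, makes one hyperplane cut, and finishes the tree at random. Its analysis treats each pair of points separately, needs no case distinction on the value of the optimum, and calls no other approximation algorithm.
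\end{abstract}

\section{Introduction}

A Hierarchical Clustering (HC) of $n$ datapoints is a rooted binary tree whose leaves are the points. In practice the tree is often built by Average-Linkage, which repeatedly merges the two clusters that are closest on average. To compare such a method with others, one needs a score for trees. Following \citet{Dasgupta}, the score of a tree $T$ is expressed through the number $|T_{ij}|$ of leaves below the lowest common ancestor of $i$ and $j$. When the weights $w_{ij}\ge0$ measure similarity, \citet{MW} ask to
\begin{equation}
\underset{T}{\text{maximize}}\quad \sum_{i<j}w_{ij}\,(n-|T_{ij}|).\tag{\texttt{similarity-HC}}
\end{equation}
When they measure dissimilarity, \citet{CKMM} ask to
\begin{equation}
\underset{T}{\text{maximize}}\quad \sum_{i<j}w_{ij}\,|T_{ij}|.\tag{\texttt{dissimilarity-HC}}
\end{equation}
A random tree has ratio $\frac13$ for the first problem and $\frac23$ for the second. \citet{CCN} observed that Average-Linkage does no better in the worst case. Their main result (Theorems~4.2 and~5.1 there) is that randomized polynomial-time algorithms achieve $0.336379$ and $0.667078$ respectively.

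\paragraph{Our Contributions.} We reprove this result, for every $n$ and all nonnegative weights, using different algorithms and with larger constants.
\begin{quote}
\emph{A single hyperplane cut, followed by random peeling, gives a randomized polynomial-time $0.378$-approximation for similarity-HC (Theorem~\ref{thm:sim}) and $0.677$-approximation for dissimilarity-HC (Theorem~\ref{thm:dis}).}
\end{quote}
The expected value of ``cut once, then peel at random'' is a quadratic function of the cut. If the cut comes from vectors with nonnegative inner products, this value is at least an explicit affine function of their Gram matrix. We maximize that lower bound directly, so all that remains is to exhibit one good matrix. The optimum tree supplies it: we use the tree's own vectors for similarities, and the same vectors moved a fraction $\frac1\pi$ of the way to their centroid for dissimilarities.

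The original proof for similarities uses a semidefinite program (SDP) with $n-1$ coupled levels and a factor-revealing program. The one for dissimilarities removes high-degree vertices, calls a Max-Cut algorithm, and charges against a decomposition of the optimum tree. Both split into cases by the size of the optimum, return the better of two trees, and tune parameters numerically. None of these steps appears below.

\paragraph{Further Related Work.} Better ratios than ours are known. For similarities, \citet{Bisect} obtained $0.4246$ and \citet{AAV} obtained $0.585$. The latter argument is short, but it is a reduction to Max-Uncut Bisection, for which it invokes the $0.8776$-approximation of \citet{ABG} and \citet{WDX}, based on SDP hierarchies. For dissimilarities, \citet{RS} refined the approach of removing high-degree vertices, and \citet{NYA} obtained $0.74$ as the best of three trees, invoking the Balanced Max-2-SAT algorithm of \citet{ABG}. These reductions to bisection and to Balanced Max-2-SAT leave to the subroutine the task of rounding an SDP under a cardinality constraint. Our cut never has to be balanced, which is why plain hyperplane rounding is enough.

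Several ingredients are borrowed. A hyperplane cut of vectors with nonnegative inner products, followed by random splits, is the scheme that \citet{CCN} use for similarities. Lemma~\ref{lem:cut} is a form of their triplet calculation that holds for any fixed cut, and \citet{CMA} similarly choose a top cut for triplet constraints by solving a signed Max-Cut problem. The vectors of Lemma~\ref{lem:tree} concatenate the level vectors of \citet{CCN}. Part~(b) of that lemma averages their spreading constraints \citep[see also][]{RP,CC}, and part~(c) is the fact that all trees have the same cost on a clique \citep{Dasgupta}. Bounding the arcsine by a linear function is standard in SDP rounding \citep{GW,Nesterov}. What we add is the direct optimization of the rounding bound, and the two matrices that certify its value.

\section{Notations and Basics}\label{sec:basics}

\paragraph{Notations.} Let $V=\{1,\dots,n\}$ and $\tw=\sum_{i<j}w_{ij}$. We assume $n\ge3$, since otherwise there is only one tree. A \emph{cluster} of a tree is the set of leaves below one of its nodes; singletons count as clusters. For the objective under discussion, $T^*$ is an optimum tree and $\OPT$ is its value. Our feasible region is
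\[
\K=\{X\in\mathbb{R}^{n\times n}:\ X\succeq0,\quad X_{ii}=1,\quad X_{ij}\ge0\ \text{ for all } i,j\}.
\]
All entries of a matrix in $\K$ lie in $[0,1]$. For any $n\times n$ matrix $X$, we write
\[
r_{ij}(X)=\frac12\sum_{k\in V}(X_{ik}+X_{jk})
\]
for the mean of the sums of rows $i$ and $j$, diagonal entries included.

\paragraph{Two standard facts.} First, a uniformly random hyperplane through the origin separates two unit vectors at angle $\theta$ with probability $\theta/\pi$ \citep{GW}. Second, an affine function can be maximized over $\K$ to additive error $\eta$ in time polynomial in the input size and $\log(1/\eta)$ \citep{GLS}. The ellipsoid method applies because $\K$ is bounded and contains every symmetric unit-diagonal matrix whose other entries are within $\frac1{2n}$ of $\frac12$.

As usual, we write the analysis for exact solutions and exact arithmetic. For both objectives a random tree shows that $\OPT\ge\tw/3$, so a total error of $10^{-4}\tw$ lowers a ratio by at most $0.0003$. The decimal ratios in our theorems allow for this loss.

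\section{From Vectors to Trees and Back}

\subsection{The ``Hyperplane First, Peel Next'' algorithm}

Both theorems use the following rounding procedure.

\begin{algorithm}[ht]
\caption{Hyperplane First, Peel Next}\label{alg:round}
\begin{algorithmic}[1]
\State \textbf{input:} a matrix $X\in\K$, factored as $X_{ij}=\zz_i\cdot\zz_j$.
\State Pick a uniformly random unit vector $\mathbf g$. Set $x_i=1$ if $\mathbf g\cdot\zz_i\ge0$, and $x_i=-1$ otherwise.
\State Split $V$ into two sides according to the signs $x_i$ (make no split if all signs agree).
\State Within each side, split off the points one at a time, in a uniformly random order.
\State Output the resulting binary tree $T$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cut}
For every sign vector $x$ and all $i\ne j$,
\[
3\,\E\bigl[\,n-|T_{ij}|\ \big|\ x\,\bigr]=(n-1)(1+x_ix_j)-\frac12\sum_{k\in V}(x_i+x_j)x_k .
\]
\end{lemma}

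\begin{proof}
If $x_i\ne x_j$, both expressions are $0$. Otherwise $i$ and $j$ share a side, of size $s$ say. The $n-s$ points of the other side are outside $T_{ij}$. Each of the remaining $s-2$ points is outside $T_{ij}$ exactly when it is split off before both $i$ and $j$, which has probability $\frac13$. So the left-hand expression is $3(n-s)+(s-2)=3n-2s-2$. The right-hand one is $2(n-1)-(s-(n-s))$, which is the same.
\end{proof}

\begin{lemma}\label{lem:round}
For every $X\in\K$ and all $i\ne j$, Algorithm~\ref{alg:round} satisfies
\begin{align*}
\E\bigl[\,n-|T_{ij}|\,\bigr]&\ \ge\ S_{ij}(X):=\tfrac13\Bigl((n-1)\bigl(1+\tfrac2\pi X_{ij}\bigr)-r_{ij}(X)\Bigr),\\
\E\bigl[\,|T_{ij}|\,\bigr]&\ \ge\ D_{ij}(X):=\tfrac13\Bigl(2n-nX_{ij}+\tfrac2\pi\, r_{ij}(X)\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Let $Y_{k\ell}=\E[x_kx_\ell]=1-\frac2\pi\arccos X_{k\ell}=\frac2\pi\arcsin X_{k\ell}$. Since $t\le\arcsin t\le\frac\pi2t$ on $[0,1]$, we have $\frac2\pi X\le Y\le X$ entrywise. Averaging Lemma~\ref{lem:cut} over $x$ gives
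\[
3\,\E\bigl[\,n-|T_{ij}|\,\bigr]=(n-1)(1+Y_{ij})-r_{ij}(Y).
\]
This is at least $(n-1)(1+\frac2\pi X_{ij})-r_{ij}(X)$, which is the first claim. It is also at most $n(1+X_{ij})-\frac2\pi r_{ij}(X)$, and subtracting from $3n$ gives the second.
\end{proof}

\subsection{Vectors from the optimum tree}

The next lemma is used only in the analysis.

\begin{lemma}\label{lem:tree}
There are unit vectors $\uu_1,\dots,\uu_n$ with nonnegative coordinates, and with centroid $\ub=\frac1n\sum_k\uu_k$, such that
\[
\text{\rm(a)}\ \ \uu_i\cdot\uu_j=\frac{n-|T^*_{ij}|}{n-2}\ \text{ for } i\ne j,\qquad
\text{\rm(b)}\ \ \sum_{k\in V}\uu_i\cdot\uu_k\le\frac{n+1}2\ \text{ for all } i,\qquad
\text{\rm(c)}\ \ \|\ub\|^2\ge\frac13.
\]
\end{lemma}

\begin{proof}
Let $C_t(i)$ be the largest cluster of $T^*$ that contains $i$ and has at most $t$ points. Take orthonormal coordinate vectors $\mathbf e_{t,C}$, one for each integer $t\in\{2,\dots,n-1\}$ and each cluster $C$, and define the unit vectors
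\[
\uu_i=\frac1{\sqrt{n-2}}\sum_{t=2}^{n-1}\mathbf e_{t,C_t(i)}.
\]
Then $\uu_i\cdot\uu_j$ is the fraction of levels $t$ at which $C_t(i)=C_t(j)$. For $i\ne j$ these are the levels $t\ge|T^*_{ij}|$, which gives (a). The sum in (b) is the average of $|C_t(i)|$ over the levels. It is at most the average of $t$, which is $\frac{n+1}2$.

For (c), note that among any three leaves of a binary tree, exactly one lies outside the smallest cluster containing the other two. Hence $\sum_{i<j}(n-|T^*_{ij}|)=\binom n3$, and by (a),
\[
n^2\|\ub\|^2=n+\frac2{n-2}\binom n3=n+\frac{n(n-1)}3\ge\frac{n^2}3.\qedhere
\]
\end{proof}

\section{Better than One Third for Similarity-HC}

\subsection{The SDP for similarities}

Each $S_{ij}$ is affine in $X$, so the following is a semidefinite program:
\begin{equation}
\underset{X\in\K}{\text{maximize}}\quad\sum_{i<j}w_{ij}\,S_{ij}(X).\tag{\texttt{SIM-SDP}}\label{eq:simsdp}
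\end{equation}

\begin{theorem}\label{thm:sim}
On an optimum solution of \eqref{eq:simsdp}, Algorithm~\ref{alg:round} has expected similarity-HC value at least $\asim\cdot\OPT$, where $\asim=\frac16+\frac2{3\pi}=0.3788\ldots$. In particular, similarity-HC has a randomized polynomial-time $0.378$-approximation.
\end{theorem}

\subsection{Analysis (Proof of Theorem~\ref{thm:sim})}

By Lemma~\ref{lem:round}, the algorithm earns at least the value of \eqref{eq:simsdp} in expectation. It therefore suffices to find $X^*\in\K$ with $S_{ij}(X^*)\ge\asim(n-|T^*_{ij}|)$ for all $i\ne j$.

Take $X^*_{ij}=\uu_i\cdot\uu_j$, which defines a matrix in $\K$. Lemma~\ref{lem:tree}(b) gives $r_{ij}(X^*)\le\frac{n+1}2$, so
\[
3S_{ij}(X^*)\ \ge\ \frac{n-3}2+\frac2\pi(n-1)X^*_{ij}
\ \ge\ \Bigl(\frac{n-3}2+\frac2\pi(n-1)\Bigr)X^*_{ij}
\ \ge\ \Bigl(\frac12+\frac2\pi\Bigr)(n-2)X^*_{ij}.
\]
The second step uses $n\ge3$ and $X^*_{ij}\le1$, and the third uses $\frac2\pi\ge\frac12$. By Lemma~\ref{lem:tree}(a), the last expression equals $3\asim(n-|T^*_{ij}|)$.\qed

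\section{Better than Two Thirds for Dissimilarity-HC}

\subsection{The SDP for dissimilarities}

We keep the feasible region and the rounding, and change only the objective:
\begin{equation}
\underset{X\in\K}{\text{maximize}}\quad\sum_{i<j}w_{ij}\,D_{ij}(X).\tag{\texttt{DIS-SDP}}\label{eq:dissdp}
\end{equation}

\begin{theorem}\label{thm:dis}
On an optimum solution of \eqref{eq:dissdp}, Algorithm~\ref{alg:round} has expected dissimilarity-HC value at least $\adis\cdot\OPT$, where $\adis=\frac23+\frac1{9\pi^2}=0.6779\ldots$. In particular, dissimilarity-HC has a randomized polynomial-time $0.677$-approximation.
\end{theorem}

\subsection{Analysis (Proof of Theorem~\ref{thm:dis})}

As before, by Lemma~\ref{lem:round} it suffices to find $X^*\in\K$ with $D_{ij}(X^*)\ge\adis|T^*_{ij}|$ for all $i\ne j$. Move each vector of Lemma~\ref{lem:tree} toward the centroid:
\[
\vv_i=\Bigl(1-\frac1\pi\Bigr)\uu_i+\frac1\pi\ub .
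\]
The $\vv_i$ have nonnegative coordinates and norm at most $1$, and their centroid is still $\ub$. Let $X^*$ be their Gram matrix with every diagonal entry raised to $1$. Raising the diagonal preserves positive semidefiniteness and does not decrease row sums. Hence $X^*\in\K$ and $r_{ij}(X^*)\ge\frac n2(\vv_i+\vv_j)\cdot\ub$. For $i\ne j$, completing the square gives
\begin{align*}
D_{ij}(X^*)&\ge\frac{2n}3+\frac n3\Bigl(\frac1\pi(\vv_i+\vv_j)\cdot\ub-\vv_i\cdot\vv_j\Bigr)\\
&=\frac{2n}3+\frac n3\Bigl(\frac{\|\ub\|^2}{\pi^2}-\Bigl(\vv_i-\frac\ub\pi\Bigr)\cdot\Bigl(\vv_j-\frac\ub\pi\Bigr)\Bigr)\\
&\ge\adis\, n-\Bigl(1-\frac1\pi\Bigr)^2\,\frac n3\ \uu_i\cdot\uu_j,
\end{align*}
where the last step uses Lemma~\ref{lem:tree}(c) and the definition of $\vv_i$. Finally, $(1-\frac1\pi)^2<\frac12<\adis$ and $\frac n3\le n-2$. So Lemma~\ref{lem:tree}(a) yields
\[
D_{ij}(X^*)\ \ge\ \adis\, n-\adis\,(n-|T^*_{ij}|)\ =\ \adis\,|T^*_{ij}|,
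\]
as required.\qed

\section{Conclusion and Discussion}

Both improvements over Average-Linkage come from one identity for the top cut and one embedding of the optimum tree. The identity also indicates why dissimilarities need no separate treatment of high-degree vertices. A pair that the top cut fails to separate earns more on the larger side, and the term $r_{ij}$ lets the SDP bias points in that direction.

We have not tried to optimize the constants, and they remain below the ratios $0.585$ and $0.74$ of \citet{AAV} and \citet{NYA}. It would be interesting to know whether those ratios can be reached without rounding under a cardinality constraint.

\end{document}
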